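\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Params}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dur}{\mathit{dur}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\NEXPTIME}{\textsf{NEXPTIME}}
\newcommand{\fakeParagraph}[1]{\smallskip\par\noindent\textbf{\textsf{#1.}}\ }

\title{A short decidability proof for one-clock\\ parametric disjunctive timed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
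\maketitle

\begin{abstract}
A parametric disjunctive timed network consists of arbitrarily many copies of a timed automaton whose guards contain unknown constants, and whose edges may require another copy to be in a given location.
Andr\'e, Jacobs and Lefaucheux proved that, with one clock and no invariants, one can decide whether a target location is reachable for some values of these constants and some number of copies.
We give a short proof of this theorem.
It replaces the repetitions of a piece of run by their average, and treats the time unit as one more unknown.
Its only non-elementary ingredient is the decidability of linear constraints with divisibility, which the original proof also uses and which we show to be unavoidable.
The same argument covers rational-valued parameters, a case left open, and lowers the upper bound from 3-\NEXPTIME{} to \NEXPTIME{}, which is optimal.
\end{abstract}

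\section{Introduction}

A distributed protocol is often designed before one knows how many processes will run it, or what its timing constants will be.
Disjunctive timed networks~\cite{SS20,AEJK24} account for the first unknown.
They are made of any number of copies of a timed automaton~\cite{AD94}, and an edge may carry a \emph{location guard}, which asks for another copy to be in a specified location.
Parametric timed automata~\cite{AHV93} account for the second unknown, by allowing \emph{timing parameters} in clock constraints.

Andr\'e, Jacobs and Lefaucheux~\cite{AJL26} combined the two models into \emph{parametric disjunctive timed networks} (PDTNs).
They ask whether a location can be reached for some parameter valuation and some number of processes.
When locations have invariants, one clock and one parameter already make this undecidable.
Their main positive result is decidability for one clock, any number of integer parameters, and no invariants.
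Its proof is a reduction to arithmetic with divisibility, and goes through a separate theory of the durations of one-clock parametric timed automata~\cite{AAL24}.

\subsection*{Contributions}

We reprove this result in full generality (Theorem~\ref{thm:main}), by a direct reduction that does not need that theory.

\fakeParagraph{Motivating example}
The following automaton shows where divisibility comes from.
It has a clock~$x$, two parameters, and initial location~$\ell_0$; location guards are written in brackets.
\begin{equation}\label{eq:example}
\begin{gathered}
\ell_0 \xrightarrow{\;x=p_2\;} a
\qquad\quad
\ell_0 \xrightarrow{\;x=0\;} b
\qquad\quad
b \xrightarrow{\;x=p_1,\ x\leftarrow 0\;} b
\\
b \xrightarrow{\;x=0,\ [a]\;} c
\qquad\quad
\ell_0 \xrightarrow{\;x=p_2,\ [c]\;} \ok
\end{gathered}
\end{equation}
Location $a$ is empty before time~$p_2$, and a process in~$b$ has $x=0$ only at multiples of~$p_1$.
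So $c$ can be entered only at a multiple of~$p_1$ that is at least~$p_2$.
Entering $\ok$ requires $c$ to be occupied at time~$p_2$, and therefore $p_2=kp_1$ for some $k\in\N$.
Conversely, if $p_2=kp_1$, then one process loops $k$ times in~$b$, and at time~$p_2$ three processes successively enter $a$, $c$ and~$\ok$.
Hence $\ok$ is reachable iff $p_1$ divides~$p_2$.

\fakeParagraph{Approach}
The proof rests on three observations.
\begin{itemize}
\item A computation splits into a few phases, within which processes are independent (Section~\ref{ss:phases}).
\item Within a phase, similar pieces of a run can all be given their \emph{average} duration.
The run then reduces to a short run and a few loops, each repeated identically.
The time spent in a loop is thus a multiple of a single real number (Section~\ref{ss:loops}).
\item Divisibility between real numbers reduces to divisibility between integers, once the \emph{time unit} is made a variable (Section~\ref{ss:unit}).
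\end{itemize}
With little extra work, we obtain decidability for rational-valued parameters and the exact complexity of the problem (Section~\ref{sec:further}).

\fakeParagraph{Related work}
The only earlier proof we know of is that of~\cite[Section~6.3 and Appendix~B.3]{AJL26}.
It builds a layered automaton for each location to be reached.
It then imports from~\cite{AAL24} a description of run durations by affine parametric semi-linear sets, in which even numbers stand for integer dates and odd numbers for open unit intervals.
This description has to be extended to record the first firing of several edges, refined to order events within one unit interval, and finally translated into arithmetic.
None of these steps is needed here.
Dates remain real numbers until the last step, and strict guards require no special treatment.

Several of our ingredients are known.
Leaving a process forever in each guard location is the standard argument for disjunctive systems~\cite{EK00,SS20,AEJK24}, and~\cite{AJL26} also uses it, together with a guessed order of first occurrences.
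Runs are cut at clock resets in~\cite{AAL24}.
Decomposing a walk into cycles, and expressing their repetition by divisibility, follows the treatment of parametric one-counter automata in~\cite{HKOW09}.
Averaging by convexity is familiar for hybrid systems (e.g.,~\cite{ATW12}), as is rescaling for timed automata~\cite{AD94}.
To our knowledge, existential arithmetic with divisibility over the reals was already shown decidable by Starchak~\cite{Sta22}, following a question of Weispfenning~\cite{Wei99}; we claim no novelty for Lemma~\ref{lem:unit}, and include its short proof.
Our contribution is to combine averaging with real divisibility, so that sets of durations never have to be computed.

\fakeParagraph{Outline}
Sections~\ref{sec:model} and~\ref{sec:problems} define the model and the problems.
Section~\ref{sec:decidability} contains the whole decidability proof.
Section~\ref{sec:further} gives the additional results, and Section~\ref{sec:conclusion} concludes.

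\section{Parametric disjunctive timed networks}\label{sec:model}

We use the model of~\cite{AJL26}, restricted to one clock~$x$ and no invariants.
Action labels play no role and are omitted.

Let $\Params=\{p_1,\dots,p_M\}$ be a set of parameters.
A \emph{valuation} is a map $v\colon\Params\to\N$.
A \emph{guard} is a conjunction of inequalities $x\bowtie \sum_i\alpha_ip_i+c$, where $\alpha_i,c\in\Z$ and ${\bowtie}\in\{<,\leq,=,\geq,>\}$.
Once $v$ is fixed, the clock values satisfying a guard form an interval.

\begin{definition}[gPTA]
A \emph{guarded parametric timed automaton} (gPTA) is a tuple $\A=(L,\ell_0,\Params,E)$, with a finite set~$L$ of locations, an initial location $\ell_0\in L$, and a finite set~$E$ of edges.
An edge $(\ell,g,\gamma,R,\ell')$ has a source~$\ell$, a guard~$g$, a location guard $\gamma\in L\cup\{\top\}$, a set $R\subseteq\{x\}$, and a target~$\ell'$.
It is a \emph{reset} if $R=\{x\}$.
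\end{definition}

\fakeParagraph{Runs of one process}
Fix~$v$.
A \emph{state} is a pair $(\ell,\xi)\in L\times\Rp$.
Any delay $\delta\in\Rp$ is allowed, and leads to $(\ell,\xi+\delta)$.
An edge $(\ell,g,\gamma,R,\ell')$ can be fired if $\xi$ satisfies $g$ under~$v$.
It leads to $(\ell',0)$ if it is a reset, and to $(\ell',\xi)$ otherwise.
A \emph{run} from $s_0$ to~$s'$ is a sequence of such steps
\[
\rho\;=\;s_0\xrightarrow{\delta_1,e_1}s_1\xrightarrow{\delta_2,e_2}\cdots\xrightarrow{\delta_k,e_k}s_k\xrightarrow{\delta_{k+1}}s'
\qquad(k\geq 0).
\]
It \emph{visits} $s_0,\dots,s_k$, and its duration $\dur(\rho)$ is the sum of its delays.
It is a \emph{loop at~$s_0$} if $s'=s_0$.
For $S\subseteq L$, it is an \emph{$S$-run} if the location guards of its edges all belong to $S\cup\{\top\}$.
We write $s\xrightarrow{d}_S s'$ if there is an $S$-run of duration~$d$ from $s$ to~$s'$.

\fakeParagraph{Networks}
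A \emph{configuration} of the network $v(\A)^n$ gives a state to each of $n$ processes; initially, all are in $(\ell_0,0)$.
In a transition, either all processes delay by the same amount, or a single process fires an edge.
In the latter case, the location guard must be~$\top$ or be occupied by another process.
A \emph{computation} is a finite sequence of transitions from the initial configuration.
The PDTN $\A^\infty$ is the family of these networks for all $n\geq 1$.
A location is \emph{reachable in $v(\A)^\infty$} if, for some~$n$, it becomes occupied in a computation of $v(\A)^n$.

\section{Problems}\label{sec:problems}

\fakeParagraph{Reachability}
We study the following problem from~\cite{AJL26}.

\smallskip
\noindent\fbox{\begin{minipage}{.96\linewidth}
\textbf{Parametrised reachability-emptiness (PR-emptiness):}\\
\textsc{Input}: a gPTA $\A$ and a location~$\ell_f$\\
\textsc{Problem}: Is the set $\{v\mid \ell_f\text{ is reachable in }v(\A)^\infty\}$ empty?
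\end{minipage}}
\smallskip

\fakeParagraph{Divisibility systems}
A \emph{term} is an affine expression with integer coefficients.
A \emph{divisibility system} is a finite conjunction of linear constraints $t\bowtie t'$ and divisibility constraints $t\mid t'$ between terms.
Here $t\mid t'$ means that $t'=kt$ for some $k\in\Z$.
This also makes sense for real values of the variables, so a system has \emph{real solutions} as well as \emph{integer solutions}.
Coefficients are written in binary, both in systems and in gPTAs.

Our decidability proof uses a single external result, which is also the last step of the proof in~\cite{AJL26}.

\begin{theorem}[Bel'tyukov~\cite{Bel80}, Lipshitz~\cite{Lip78}]\label{thm:BL}
It is decidable whether a divisibility system has an integer solution.
\end{theorem}

\section{Decidability result}\label{sec:decidability}

\begin{theorem}\label{thm:main}
For PDTNs with one clock and no invariants, PR-emptiness is decidable, whatever the number of parameters.
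\end{theorem}

We prove three independent lemmas, and combine them in Section~\ref{ss:proof}.
The first two hold for any fixed~$v$, even with values in~$\Rp$.

\subsection{From networks to single processes}\label{ss:phases}

\begin{lemma}[Phases]\label{lem:phases}
Location $\ell_f$ is reachable in $v(\A)^\infty$ iff there are distinct locations $q_0=\ell_0,q_1,\dots,q_m=\ell_f$, durations $d_1,\dots,d_m\in\Rp$ and states $s_{i,j}$ such that, for $1\leq i\leq m$,
\begin{equation}\label{eq:phases}
(\ell_0,0)=s_{i,0}\xrightarrow{d_1}_{S_1}s_{i,1}\xrightarrow{d_2}_{S_2}\cdots\xrightarrow{d_i}_{S_i}s_{i,i}\in\{q_i\}\times\Rp ,
\end{equation}
where $S_j=\{q_0,\dots,q_{j-1}\}$.
\end{lemma}

\begin{proof}
($\Rightarrow$)
Take a computation reaching~$\ell_f$.
List the locations $q_0,\dots,q_m=\ell_f$ in the order in which they first become occupied; each transition adds at most one.
Let $\mathfrak c_j$ be the first configuration in which $q_j$ is occupied, and let $d_j$ be the time elapsed between $\mathfrak c_{j-1}$ and~$\mathfrak c_j$.
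Before $\mathfrak c_j$, only locations of~$S_j$ are occupied, so every process follows an $S_j$-run between $\mathfrak c_{j-1}$ and~$\mathfrak c_j$.
For each~$i$, pick a process that is in~$q_i$ in~$\mathfrak c_i$, and let $s_{i,j}$ be its state in~$\mathfrak c_j$.

($\Leftarrow$)
Use processes $0,\dots,m$, in $m$ successive phases of durations $d_1,\dots,d_m$.
During phase~$j$, each process $i<j$ waits in~$q_i$, which is possible since there are no invariants.
Each process $i\geq j$ follows its run from $s_{i,j-1}$ to~$s_{i,j}$, the edges of different processes being interleaved chronologically.
Every location guard of this phase is~$\top$ or lies in~$S_j$, and is then occupied by a waiting process.
At the end, process~$m$ is in~$\ell_f$.
\end{proof}

\subsection{From runs to short runs and loops}\label{ss:loops}

Call a run \emph{short} if it has at most $2|L|^3$ edges.

\begin{lemma}[Averaging]\label{lem:loops}
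We have $s\xrightarrow{d}_S s'$ iff there are a short $S$-run $\rho_0$ from $s$ to~$s'$, and short $S$-loops $\rho_1,\dots,\rho_r$ at states visited by~$\rho_0$, such that $r\leq|L||E|$ and
\begin{equation}\label{eq:loops}
d=\dur(\rho_0)+\sum_{h=1}^{r}k_h\,\dur(\rho_h)\qquad\text{for some }k_1,\dots,k_r\in\N .
\end{equation}
\end{lemma}

\begin{proof}
($\Leftarrow$)
Insert $k_h$ copies of each loop $\rho_h$ into~$\rho_0$.

($\Rightarrow$)
Let $\rho$ be an $S$-run of duration~$d$ from $s$ to~$s'$.
If it visits a location twice with no reset in between, replace the part in between by a delay of the same duration; this leads to the same state.
We may thus assume that $\rho$ never takes $|L|$ consecutive edges without a reset.
If it has no reset at all, take $\rho_0=\rho$ and $r=0$.
Otherwise, cut it after every reset, into pieces of at most $|L|$ edges:
\[
\rho=\alpha\,\beta_1\cdots\beta_k\,\omega .
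\]
Here $\alpha$ ends with the first reset and $\omega$ has no reset.
Each \emph{block} $\beta_i$ starts with $x=0$ and ends with its only reset.

\emph{Averaging the blocks.}
The \emph{type} of a block is the pair made of its first location and its last edge.
The type determines the first and last states of the block.
Consider all the blocks $\beta_i$ of one type, with last edge~$e$.
Let $y_{\min}\leq\bar y\leq y_{\max}$ be the minimum, the mean and the maximum of their durations.
The duration of a block is the clock value at which it fires~$e$.
So the guard of~$e$ holds at $y_{\min}$ and at $y_{\max}$, and hence at~$\bar y$.
Take a block of duration~$y_{\min}$, and let it wait $\bar y-y_{\min}$ longer just before~$e$.
This gives a block of the same type and of duration~$\bar y$.
Substitute it for every block of this type; the duration of~$\rho$ does not change.

After doing so for every type, $w=\beta_1\cdots\beta_k$ is a walk in a directed multigraph with at most $|L|$ vertices (the states with $x=0$) and at most $|L||E|$ arcs (one block per type).

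\emph{Extracting the loops.}
Cut $w$ at the first visit of each vertex, into at most $|L|$ parts, and delete cycles from each part until it is a simple path.
The remaining walk~$w_0$ has the same endpoints as~$w$, still visits every vertex of~$w$, and has at most $|L|(|L|-1)$ arcs.
Hence $\rho_0=\alpha\,w_0\,\omega$ is a short $S$-run from $s$ to~$s'$.

The deleted arcs form a multiset in which every vertex has equal in-degree and out-degree.
As long as it is non-empty, it therefore contains a simple cycle~$\rho_h$.
Remove this cycle as many times as possible, say $k_h$ times.
This keeps the degrees balanced and exhausts one arc, so nothing is left after $r\leq|L||E|$ rounds.
Each $\rho_h$ has at most $|L|$ blocks, so it is a short $S$-loop, at a state visited by~$\rho_0$.
Adding up the durations gives~\eqref{eq:loops}.
\end{proof}

\subsection{From real to integer solutions}\label{ss:unit}

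Given a divisibility system~$\Phi$, let $\Phi^*$ be obtained by multiplying the constant of every term by a new variable~$u$, and adding the constraint $u\geq1$.

\begin{lemma}[Time unit]\label{lem:unit}
$\Phi$ has a real solution iff it has a rational solution, iff $\Phi^*$ has an integer solution.
\end{lemma}

\begin{proof}
Take a real solution, and replace each constraint $t\mid t'$ by an equation $t'=kt$, with $k\in\Z$, that this solution satisfies.
The result is a satisfiable conjunction of linear constraints with integer coefficients.
It has a rational solution, since Fourier--Motzkin elimination performs the same computation over $\mathbb Q$ and~$\mathbb R$.
This is also a solution of~$\Phi$.

Next, both kinds of constraints are invariant under multiplying their two sides by a positive number.
So, for $u\geq1$, a vector $\mathbf a$ solves $\Phi$ iff $(u\mathbf a,u)$ solves~$\Phi^*$.
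Given a rational solution~$\mathbf a$ of~$\Phi$, take for $u$ a common denominator.
Given an integer solution $(\mathbf b,u)$ of~$\Phi^*$, take $\mathbf a=\mathbf b/u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

\begin{proof}
Expand every arrow of~\eqref{eq:phases} using Lemma~\ref{lem:loops}.
This gives a witness for the reachability of~$\ell_f$, made of polynomially many short runs and loops.
Its \emph{shape} is its discrete part: the list $q_0,\dots,q_m$, the locations of the states~$s_{i,j}$, the edge sequences of the short runs and loops, and the position at which each loop is attached.
Shapes have polynomial size.
We can enumerate them, keeping those in which sources and targets of edges match and the location guards belong to the prescribed sets $S_j\cup\{\top\}$.

Fix a shape~$\sigma$.
Take non-negative real variables for the parameters, the durations~$d_j$, the clock values of the states~$s_{i,j}$, and the delays of the short runs and loops.
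Along a fixed edge sequence, every clock value and every duration is a sum of these variables.
So the guards, and the conditions on the first and last states of each run and loop, are linear constraints.
With further variables $z_1,\dots,z_r\geq0$, each instance of~\eqref{eq:loops} becomes
\[
d_j=\dur(\rho_0)+z_1+\dots+z_r
\quad\wedge\quad
\bigwedge_{h=1}^{r}\ \dur(\rho_h)\mid z_h .
\]
Finally, add $1\mid p$ for every parameter~$p$, to make it an integer.
Call the resulting divisibility system~$\Phi_\sigma$.

By Lemmas~\ref{lem:phases} and~\ref{lem:loops}, $\ell_f$ is reachable in $v(\A)^\infty$ iff $v$ extends to a real solution of some~$\Phi_\sigma$.
By Lemma~\ref{lem:unit}, PR-emptiness therefore holds iff none of the finitely many systems $\Phi_\sigma^*$ has an integer solution.
This is decidable by Theorem~\ref{thm:BL}.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Rational-valued parameters}

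The proof in~\cite{AJL26} needs integer parameters, and its extension to rational ones is left open there.
In our proof, integrality appears only in the constraints $1\mid p$.

\begin{corollary}\label{cor:rational}
Theorem~\ref{thm:main} remains true for parameters ranging over $\mathbb Q_{\geq0}$ or over~$\Rp$, and the answer is the same for these two domains.
This still holds if valuations must satisfy given linear constraints with integer coefficients, such as bounds.
\end{corollary}

\begin{proof}
Drop the constraints $1\mid p$ from~$\Phi_\sigma$, and add the given linear constraints.
By Lemma~\ref{lem:unit}, the system has a rational solution whenever it has a real one.
\end{proof}

\subsection{Complexity}

We first reverse the reduction.
This shows that every proof of Theorem~\ref{thm:main} must use or reprove Theorem~\ref{thm:BL}.

\begin{proposition}\label{prop:converse}
From a divisibility system~$\Phi$, one can build in polynomial time a one-clock gPTA without invariants and a location~$\ell_f$, such that $\ell_f$ is reachable for some valuation iff $\Phi$ has an integer solution.
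This holds for integer, rational or real parameters.
\end{proposition}

\begin{proof}
Write each variable of~$\Phi$ as the difference of two parameters, and add the constraint $1\mid p$ for every parameter~$p$.
For each constraint~$C$, we build a gadget with a location~$\ok_C$ that is reachable iff $C$ holds.
The gadgets share only~$\ell_0$, which no edge enters, so they do not interact.

For $t\bowtie t'$, use a single edge from $\ell_0$ to~$\ok_C$, guarded by $x=0\wedge x\bowtie t'-t$.
For $t\mid t'$, use the automaton~\eqref{eq:example}, with $|t|$ and $|t'|$ in place of $p_1$ and~$p_2$.
An edge guarded by $x=|t|$ stands for two parallel edges, guarded by $x=t$ and by $x=-t$.
The analysis of~\eqref{eq:example} is valid for all non-negative real values, so $\ok_C$ is reachable iff $|t'|=k|t|$ for some $k\in\N$, that is, iff $t\mid t'$.

Finally, connect $\ell_0$ to~$\ell_f$ through new locations, by a chain with one edge for each constraint~$C$, carrying the location guard~$\ok_C$.
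If $\ell_f$ is reached, then every constraint holds.
Conversely, if every constraint holds, separate groups of processes reach all the locations~$\ok_C$ and stay there, and one more process then crosses the chain.
\end{proof}

Deciding whether a divisibility system has an integer solution is in \NEXPTIME{}~\cite{LOW15}.
Barros, Cadilhac and P\'erez~\cite{BCP26} recently proved that it is \NEXPTIME-hard; their hardness result holds for conjunctions of constraints, as considered here.

\begin{corollary}\label{cor:complexity}
For PDTNs with one clock and no invariants, the complement of PR-emptiness is \NEXPTIME-complete, for integer, rational or real parameters.
\end{corollary}

\begin{proof}
Guess a shape~$\sigma$, build $\Phi_\sigma^*$ in polynomial time, and run the algorithm of~\cite{LOW15}.
Hardness follows from Proposition~\ref{prop:converse} and~\cite{BCP26}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

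We reduced PR-emptiness for one-clock PDTNs without invariants directly to divisibility systems, and showed that the converse reduction exists too.
Table~\ref{tab:summary} compares the outcome with~\cite{AJL26}.

\begin{table}[ht]
\centering
\caption{Complement of PR-emptiness, for one clock and no invariants}\label{tab:summary}
\smallskip
\begin{tabular}{|l|c|c|}
\hline
\textbf{Parameters} & \textbf{In~\cite{AJL26}} & \textbf{Here}\\
\hline
integer & in 3-\NEXPTIME & \NEXPTIME-complete\\
\hline
rational or real & open & \NEXPTIME-complete\\
\hline
\end{tabular}
\end{table}

\fakeParagraph{Perspectives}
The case of two clocks, raised in~\cite{AJL26}, is not settled by our method.
Blocks can be exchanged and averaged because a reset of the only clock erases all timing information, and this fails when a second clock keeps running.
It would also be interesting to know the complexity for a fixed number of parameters, since Proposition~\ref{prop:converse} uses unboundedly many.

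\end{document}
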